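\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\def\R{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The $\sigma_k$-Loewner--Nirenberg problem]{Smoothness for the $\sigma_k$-Loewner--Nirenberg problem on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the viscosity solution of the $\sigma_k$-Loewner--Nirenberg problem is smooth on every bounded convex domain, for all $k$, and that the resulting metric has pinched negative sectional curvature. This answers a question of Li and Nguyen, with no smoothness or strict convexity assumed of the boundary. Among concave and inverse concave curvature functions $f$, the same conclusion holds if and only if $f(R,1,\cdots,1)\to\infty$ as $R\to\infty$.
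\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Loewner and Nirenberg \cite{LoN} says that every smooth bounded domain $\Omega\subset\R^n$, $n\geq3$, carries a unique complete conformal metric of scalar curvature $-n(n-1)$, and that this metric is smooth.

It is natural to replace the scalar curvature by other symmetric functions of the Schouten tensor $P_g$. If $g=w^{-2}|dx|^2$, then $-g^{-1}P_g$ is the matrix
\begin{align*}
S[w]=-wD^2w+\frac12|Dw|^2I.
\end{align*}
The \textit{$\sigma_k$-Loewner--Nirenberg problem} asks for $w>0$ in $\Omega$ such that
\begin{align}\label{sigma-k}
\sigma_k(S[w])=2^{-k}\binom nk,\quad S[w]\in\Gamma_k\quad\text{in }\Omega,\qquad w=0\quad\text{on }\partial\Omega,
\end{align}
where $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues and $\Gamma_k$ is the G\aa rding cone.

Gonz\'alez, Li and Nguyen \cite{GLN} proved that on a smooth bounded domain, (\ref{sigma-k}) has a unique viscosity solution, which is locally Lipschitz. For $k\geq2$ one cannot expect more in general. Li and Nguyen \cite{LN} showed that the solution on an annulus is not differentiable. Li, Nguyen and Xiong \cite{LNX} extended this to all smooth bounded domains with disconnected boundary, and proved that the solution is always smooth near the boundary. On a ball, the solution is the Poincar\'e metric. Li and Nguyen \cite{LN} asked whether the solution is smooth on every smooth strictly convex domain. We are not aware of an earlier answer for any $k\geq2$, and our aim is to give one.

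We work with general curvature functions. Let $\Gamma\subset\R^n$ be an open convex symmetric cone containing the positive cone $\Gamma_n$. Throughout the paper, $n\geq3$ and $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is symmetric, concave, homogeneous of degree one, and satisfies
\begin{align*}
f>0,\quad f_i=\frac{\partial f}{\partial\lambda_i}>0\quad\text{in }\Gamma,\qquad f=0\quad\text{on }\partial\Gamma,\qquad f(1,\cdots,1)=1.
\end{align*}
Two further conditions will be used:
\begin{gather}
1/f(\lambda_1^{-1},\cdots,\lambda_n^{-1})\quad\text{is concave in }\Gamma_n,\label{IC}\\
f(R,1,\cdots,1)\to\infty\quad\text{as }R\to\infty.\label{growth}
\end{gather}
The function $H_k^{1/k}$, where $H_k=\sigma_k/\binom nk$, satisfies both. The quotients $(H_k/H_l)^{1/(k-l)}$ with $1\leq l<k$ satisfy (\ref{IC}) but not (\ref{growth}).

For a symmetric matrix $A$ with eigenvalues $\lambda$, put $F(A)=f(\lambda)$ if $\lambda\in\Gamma$, and $F(A)=0$ otherwise. Then $F$ is continuous and nondecreasing. We study
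\begin{align}\label{main}
F(S[w])=\frac12,\quad w>0\quad\text{in }\Omega,\qquad w=0\quad\text{on }\partial\Omega.
\end{align}
For $f=H_k^{1/k}$, this is (\ref{sigma-k}).

\begin{defi}
A positive function $w\in C^0(\Omega)$ is a viscosity solution of $F(S[w])=\frac12$ if the following holds for all $x_0\in\Omega$ and $\varphi\in C^2$: $F(S[\varphi](x_0))\leq\frac12$ when $\varphi$ touches $w$ from above at $x_0$, and $F(S[\varphi](x_0))\geq\frac12$ when $\varphi$ touches $w$ from below at $x_0$.
\end{defi}

This is the notion of \cite{GLN}, written for $w$ instead of $w^{-(n-2)/2}$. We set $d(x)=\dist(x,\partial\Omega)$.

\begin{theo}\label{theorem-1}
Let $f$ satisfy (\ref{IC}) and (\ref{growth}), and let $\Omega\subset\R^n$ be a bounded convex domain. Then (\ref{main}) has a unique viscosity solution $w\in C^0(\overline\Omega)$. It belongs to $C^\infty(\Omega)$ and satisfies
\begin{align}\label{conclusion}
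\frac d2\leq w\leq d,\qquad D^2w<0,\qquad C^{-1}I\leq S[w]\leq CI\qquad\text{in }\Omega,
\end{align}
where $C$ depends only on $n$, $f$ and the ratio of the diameter of $\Omega$ to its inradius.

In particular, the viscosity solution of (\ref{sigma-k}) is smooth in $\Omega$ for every $1\leq k\leq n$.
\end{theo}

\begin{rema}
\begin{enumerate}
\item By (\ref{conclusion}), the metric $w^{-2}|dx|^2$ is complete and its sectional curvatures lie in $[-2C,-2/C]$.
\item For $k=1$, smoothness is not an issue. In that case, concavity of $w$ and negativity of the sectional curvature on convex domains are known, see Han and Shen \cite{HS}, and Caffarelli and Friedman \cite{CF} for the planar analogue.
\end{enumerate}
\end{rema}

For $\sigma_k$ we can also treat unbounded domains. If $\Omega\neq\R^n$ is convex, the solutions on $\Omega\cap B_R$ increase with $R$. We denote their limit by $w_\Omega$.

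\begin{theo}\label{theorem-2}
Let $f=H_k^{1/k}$, $1\leq k\leq n$, and let $\Omega$ be a convex domain which contains no line. Then $w_\Omega$ is a smooth concave solution of (\ref{sigma-k}), and $w_\Omega^{-2}|dx|^2$ is complete with negative sectional curvature.
\end{theo}

The next theorem shows that the hypotheses are needed. Part (1) is a converse to Theorem \ref{theorem-1}, and it applies to all the quotients above.

\begin{theo}\label{theorem-3}
\begin{enumerate}
\item If (\ref{growth}) fails, then there is an ellipsoid on which (\ref{main}) has no solution in $C^2(\Omega)\cap C^0(\overline\Omega)$.
\item There is a smooth bounded strictly star-shaped domain on which (\ref{sigma-k}) has no solution in $C^2(\Omega)\cap C^0(\overline\Omega)$ for any $k\geq2$.
\item If $f=H_k^{1/k}$ and $\Omega=\Omega_0\times\R^{n-m}$, where $\Omega_0\subset\R^m$ is bounded and convex and $1\leq m<k$, then $w_\Omega\notin C^2(\Omega)$.
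\end{enumerate}
\end{theo}

The usual route to smoothness is a maximum principle for the largest eigenvalue of $S[w]$. It breaks down here. Differentiating $|Dw|^2$ twice produces a term of size $|D^2w|^2\sum_if_i$ with the wrong sign, and the examples of \cite{LN} show that this term cannot be absorbed in general.

We use instead an idea of Lu and Tsai \cite{LT}, who studied convex solutions of $\frac{\sigma_n}{\sigma_k}(D^2u)=f(x,u)$. They bound the Hessian from \textit{below} first, by a Pogorelov type estimate for the Legendre transform, and then exploit the uniform ellipticity that this provides. In our problem a positive lower bound for $-D^2w$ is all that is needed, since (\ref{growth}) converts it into an upper bound. Moreover, for the smallest eigenvalue of $-D^2w$, the troublesome term is only of size $\mu^2\sum_if_i$, where $\mu$ is that eigenvalue.

Two things are missing in our setting. The solution is not given to be concave. Also, $\sum_if_i$ need not become large as $\mu\to0$, so the maximum principle does not create a lower bound by itself. We deal with this in three steps.

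First, we replace $S[w]$ by $S[w]+\tau I$ with $\tau>0$, and construct smooth concave solutions by the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}. Concavity gives $S[w]\geq\frac12|Dw|^2I$. Hence the limit as $\tau\to0$ is smooth outside the set $Z$ where it attains its maximum.

Second, we derive a differential inequality for $\mu$ and deduce that $\mu>0$ outside $Z$. This step is in the spirit of the constant rank theorems of \cite{CF,BG,SW}.

Third, we carry the lower bound across $Z$, where ellipticity may degenerate. Here we apply the maximum principle to $1/\mu$, the largest eigenvalue of the Hessian of the Legendre transform, multiplied by a weight. If $\Omega$ is bounded, the weight is essentially the Legendre transform itself. If $\Omega$ is unbounded, it is a cutoff function, and we need the concavity inequality of Guan and Sroka \cite{GS}, which is also used in \cite{LT}.

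\medskip

We add a few words on related work. For conformal metrics with $P_g\in\Gamma_k$, local $C^2$ estimates were proved by Guan and Wang \cite{GW}. For $-P_g\in\Gamma_k$, Gursky and Viaclovsky \cite{GV} obtained $C^1$ estimates on closed manifolds, while local $C^2$ estimates fail, see Sheng, Trudinger and Wang \cite{STW}. If the Schouten tensor is replaced by the Ricci tensor, the equation is uniformly elliptic, and smooth complete solutions were found by Guan \cite{Guan} and by Gursky, Streets and Warren \cite{GSW}. For the Schouten tensor on manifolds with boundary, see the perturbation results of Mazzeo and Pacard \cite{MP} and the Lipschitz solutions of Duncan and Nguyen \cite{DN}. The recent interior estimates for Hessian quotient equations in \cite{LW,DZ,QY} concern operators depending only on the Hessian, and do not apply to (\ref{main}).

\medskip

Section 2 fixes notation, and Section 3 contains the main lemmas. The concave approximating solutions are built in Section 4. In Section 5 we bound their Hessians from below. Theorems \ref{theorem-1} and \ref{theorem-2} are proved in Section 6, and Theorem \ref{theorem-3} in Section 7.

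\section{Preliminaries}

Conditions (\ref{IC}) and (\ref{growth}) are assumed in Sections 2--6, except in Lemma \ref{comparison} and Corollary \ref{unique}.

\subsection{The operator}

On matrices with eigenvalues in $\Gamma$, the function $F$ is smooth and concave. Write $F^{ij}=\partial F/\partial A_{ij}$ and $\cF=\sum_if_i$. Homogeneity and concavity give $\sum_if_i\lambda_i=f$ and $\cF\geq1$. At $A=\diag(\lambda)$, we have $F^{ij}=f_i\delta_{ij}$, and for symmetric $\xi$,
\begin{align}\label{second}
F''(\xi,\xi)=\sum_{i,j}f_{ij}\xi_{ii}\xi_{jj}+2\sum_{i<j}F^{ij,ji}\xi_{ij}^2,
\end{align}
where $F^{ij,ji}=\frac{f_i-f_j}{\lambda_i-\lambda_j}$ if $\lambda_i\neq\lambda_j$, see \cite{Andrews}.

By (\ref{IC}), the symmetric function $f(\lambda_1^{-1},\cdots,\lambda_n^{-1})$ is convex in $\Gamma_n$. Therefore \cite{Davis},
\begin{align}\label{dual-convex}
B\mapsto F(B^{-1})\quad\text{is convex on positive definite matrices.}
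\end{align}

If $A\geq tI$ with $t>0$, and $R$ is the largest eigenvalue of $A$, then $F(A)\geq tf(R/t,1,\cdots,1)$. So (\ref{growth}) provides a number $\Lambda(t)<\infty$ such that
\begin{align}\label{upper}
A\geq tI,\quad F(A)\leq\frac12\qquad\Longrightarrow\qquad A\leq\Lambda(t)I.
\end{align}

For $0\leq\tau\leq\frac14$, we consider the equation
\begin{align}\label{tau}
F(A[w])=\frac12,\qquad A[w]=-wD^2w+\Big(\frac12|Dw|^2+\tau\Big)I.
\end{align}
It is invariant under rigid motions and under the dilations $w\mapsto\theta w(\cdot/\theta)$.

\begin{defi}
A regular solution of (\ref{tau}) is a smooth, positive, concave solution with $A[w]>0$.
\end{defi}

For a regular solution, put $M=-D^2w$. Let $\mu_1\leq\cdots\leq\mu_n$ be its eigenvalues, and let $\mu=\mu_1\geq0$. The eigenvalues of $A[w]$ are $\lambda_i=w\mu_i+\frac12|Dw|^2+\tau$. It follows that
\begin{align}\label{basic}
|Dw|\leq1,\qquad w\mu\leq\lambda_1,\qquad w\sum_if_i\mu_i\leq\frac12.
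\end{align}
We will use the operator
\begin{align*}
\cL\varphi=w\sum_{i,j}F^{ij}\varphi_{ij}-\cF\,Dw\cdot D\varphi,
\end{align*}
where $F^{ij}$ and $\cF$ are evaluated at $A[w]$.

\subsection{Legendre transform}

Let $w$ be a regular solution and set
\begin{align*}
\psi=w-x\cdot Dw.
\end{align*}
As a function of $y=-Dw$, this is the Legendre transform of $-w$. Its Hessian in $y$ is $M^{-1}$, with largest eigenvalue $1/\mu$. We will keep $x$ as the independent variable.

\begin{lemm}\label{Legendre}
We have $D\psi=Mx$, and
\begin{align*}
\cL\psi=\psi\sum_if_i\mu_i,\qquad \cL\Big(\frac12|x|^2\Big)=\cF\psi.
\end{align*}
\end{lemm}

\begin{proof}
Differentiating (\ref{tau}) in $x_l$ gives
\begin{align*}
w\sum_{i,j}F^{ij}M_{ij,l}-\cF\sum_iw_iM_{il}=-w_l\sum_if_i\mu_i.
\end{align*}
Multiply by $x_l$ and sum over $l$. Since $\psi_i=\sum_lM_{il}x_l$ and $\psi_{ij}=M_{ij}+\sum_lx_lM_{ij,l}$, the first identity follows. The second is immediate from the definition of $\cL$.
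\end{proof}

\subsection{Viscosity solutions}

We need three standard facts. The superjets $J^{2,+}$ and their closures $\overline J^{2,+}$ are as in \cite{CIL}.

(V1) Let $v$ be upper semicontinuous, $t_i>0$ and $\varphi\in C^2$. Suppose that
\begin{align*}
\sum_{i=1}^mt_iv(y_i)-\varphi\Big(x+\sum_{i=1}^mt_i(y_i-x_i)\Big)
\end{align*}
has a local maximum at $y_i=x_i$. Put $p=D\varphi(x)$ and $X=D^2\varphi(x)$. Then for every $\epsilon>0$ there are $(p,Y_i)\in\overline J^{2,+}v(x_i)$ such that
\begin{align}\label{sums}
\sum_it_i\<Y_i\xi_i,\xi_i\>\leq\<(X+\epsilon X^2)\xi,\xi\>,\qquad\xi=\sum_it_i\xi_i,
\end{align}
for all $\xi_1,\cdots,\xi_m\in\R^n$. This is a case of Theorem 3.2 in \cite{CIL}.

(V2) Let $h$ be bounded and concave in $\Omega$, and let
\begin{align*}
h^\delta(y)=\sup_{z\in\Omega}\Big(h(z)-\frac{|y-z|^2}{2\delta}\Big).
\end{align*}
Then $h^\delta$ is concave and semiconvex, hence $C^{1,1}$, and $h^\delta\to h$ locally uniformly as $\delta\to0$. On a compact subset of $\Omega$, for small $\delta$ and almost every $y$, we have $(Dh^\delta(y),D^2h^\delta(y))\in J^{2,+}h(z)$. Here $z=y+\delta Dh^\delta(y)$, and $|z-y|\leq C\sqrt\delta$. See the Appendix of \cite{CIL}.

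(V3) A $C^{1,1}$ function which satisfies a continuous degenerate elliptic inequality almost everywhere satisfies it in the viscosity sense \cite{Lions}.

\section{Main lemmas}

\subsection{Concavity inequality}

Set $\vartheta=1-\frac1k$ if $f=H_k^{1/k}$, and $\vartheta=2$ otherwise. For $H_k^{1/k}$, inequality (\ref{diag}) below is the Legendre dual of the inequality of Guan and Sroka \cite{GS}. We include a short proof.

\begin{lemm}\label{concavity}
Let $\lambda\in\Gamma_n$. Then
\begin{align}\label{off}
-F^{ij,ji}\leq\frac{f_i}{\lambda_j}+\frac{f_j}{\lambda_i},\qquad i\neq j.
\end{align}
If $\xi\in\R^n$ and $\sum_if_i\xi_i=0$, then
\begin{align}\label{diag}
-\sum_{i,j}f_{ij}\xi_i\xi_j-2\sum_{j>1}\frac{f_j\xi_j^2}{\lambda_j}\leq\vartheta\frac{f_1\xi_1^2}{\lambda_1}.
\end{align}
\end{lemm}

\begin{proof}
Let $A=\diag(\lambda)$ and let $\xi$ be a symmetric matrix. The inverse of $A^{-1}-tA^{-1}\xi A^{-1}$ is $A+t\xi+t^2\xi A^{-1}\xi+O(t^3)$. So (\ref{dual-convex}) gives
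\begin{align*}
F''(\xi,\xi)+2\sum_{i,j}\frac{f_i\xi_{ij}^2}{\lambda_j}\geq0.
\end{align*}
Taking $\xi=e_i\otimes e_j+e_j\otimes e_i$, we get (\ref{off}). Taking $\xi$ diagonal, we get (\ref{diag}) with $\vartheta=2$.

Now let $f=H_k^{1/k}$. Since $\sum_if_i\xi_i=0$, we may replace $f$ by $\sigma_k$ in (\ref{diag}), as both sides change by the same positive factor. Write $\xi_i=\lambda_it_i$. For a set $J$ of $k$ indices, put $\lambda_J=\prod_{j\in J}\lambda_j$ and $t_J=\sum_{j\in J}t_j$. The left side of (\ref{diag}) becomes
\begin{align*}
\sum_{J\ni1}\lambda_Jt_1^2-\sum_J\lambda_J\Big(t_J^2+\sum_{j\in J,\,j>1}t_j^2\Big).
\end{align*}
If $1\in J$, then $t_1=t_J-\sum_{j\in J,\,j>1}t_j$, so the expression in parentheses is at least $t_1^2/k$. Hence the left side is at most $(1-\frac1k)\sum_{J\ni1}\lambda_Jt_1^2$, which is the right side.
\end{proof}

\subsection{Differential inequality for the smallest eigenvalue}

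\begin{lemm}\label{Jacobi}
Let $w$ be a regular solution of (\ref{tau}) near $x_0$, with $M(x_0)=\diag(\mu_1,\cdots,\mu_n)$. If $\varphi\in C^2$ touches $\mu$ from below at $x_0$, then at $x_0$,
\begin{align}\label{key}
\cL\varphi\leq\mu\sum_if_i\mu_i-4f_1w_1\varphi_1+\vartheta\frac{w^2}{\lambda_1}f_1\varphi_1^2.
\end{align}
\end{lemm}

\begin{proof}
All quantities are evaluated at $x_0$. Let $m$ be the multiplicity of $\mu$. Lemma 5 in \cite{BCD} states that
\begin{align}\label{BCD}
M_{ab,i}=\varphi_i\delta_{ab}\quad(a,b\leq m),\qquad
\varphi_{ii}\leq M_{11,ii}-2\sum_{j>m}\frac{M_{1j,i}^2}{\mu_j-\mu}.
\end{align}
The derivatives of $M$ are symmetric in all indices.

Write $A=A[w]$ and $T=\sum_if_i(\mu_i-\mu)$. Differentiating $A$ in $x_1$, we find
\begin{align*}
\xi:=A_{,1}&=wM_{,1}+w_1(M-\mu I),\\
A_{,11}&=wM_{,11}+2w_1M_{,1}-\mu M+(\mu^2-Dw\cdot D\varphi)I.
\end{align*}
By (\ref{BCD}), $\xi_{11}=w\varphi_1$. All other entries $\xi_{ab}$ with $a,b\leq m$ vanish, since $M_{aa,1}=M_{1a,a}=0$ for $1<a\leq m$.

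The once differentiated equation is $\sum_if_i\xi_{ii}=0$. It gives
\begin{align}\label{once}
\sum_{j>m}f_j\xi_{jj}=-wf_1\varphi_1,\qquad \sum_if_iM_{ii,1}=-\frac{w_1}wT.
\end{align}
The twice differentiated equation is $\sum_if_iA_{ii,11}=-F''(\xi,\xi)$. By (\ref{once}), it reads
\begin{align*}
w\sum_if_iM_{11,ii}-\cF\,Dw\cdot D\varphi=-F''(\xi,\xi)+\frac{2w_1^2}wT+\mu T.
\end{align*}
We combine this with (\ref{BCD}) and $\lambda_j-\lambda_1=w(\mu_j-\mu)$ to obtain
\begin{align}\label{J-1}
\cL\varphi\leq-F''(\xi,\xi)+\frac{2w_1^2}wT+\mu T-2\sum_i\sum_{j>m}\frac{f_i(wM_{ij,1})^2}{\lambda_j-\lambda_1}.
\end{align}

Next, $wM_{ij,1}=\xi_{ij}-\frac{w_1}w(\lambda_j-\lambda_1)\delta_{ij}$. Expanding the square and using (\ref{once}),
\begin{align*}
2\sum_i\sum_{j>m}\frac{f_i(wM_{ij,1})^2}{\lambda_j-\lambda_1}
=2\sum_i\sum_{j>m}\frac{f_i\xi_{ij}^2}{\lambda_j-\lambda_1}+4f_1w_1\varphi_1+\frac{2w_1^2}wT.
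\end{align*}
The last term cancels the second term on the right of (\ref{J-1}). Thus
\begin{align}\label{J-2}
\cL\varphi\leq\mu T-4f_1w_1\varphi_1+Q,\qquad Q=-F''(\xi,\xi)-2\sum_i\sum_{j>m}\frac{f_i\xi_{ij}^2}{\lambda_j-\lambda_1}.
\end{align}

We estimate $Q$ using (\ref{second}). If $i\leq m<j$, the coefficient of $\xi_{ij}^2$ in $Q$ is
\begin{align*}
\frac{2(f_i-f_j)}{\lambda_j-\lambda_1}-\frac{2f_i}{\lambda_j-\lambda_1}<0.
\end{align*}
If $m<i<j$, the coefficient is
\begin{align*}
-2F^{ij,ji}-\frac{2f_i}{\lambda_j-\lambda_1}-\frac{2f_j}{\lambda_i-\lambda_1},
\end{align*}
which is nonpositive by (\ref{off}) and $\lambda_1>0$. Only the diagonal entries remain, and (\ref{diag}) gives
\begin{align*}
Q\leq-\sum_{i,j}f_{ij}\xi_{ii}\xi_{jj}-2\sum_{j>m}\frac{f_j\xi_{jj}^2}{\lambda_j}\leq\vartheta\frac{f_1w^2\varphi_1^2}{\lambda_1}.
\end{align*}
Since $\mu T\leq\mu\sum_if_i\mu_i$, inequality (\ref{key}) follows from (\ref{J-2}).
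\end{proof}

\begin{coro}\label{strong}
Let $w$ be a regular solution of (\ref{tau}) in a connected open set. Then either $\mu>0$ everywhere or $\mu\equiv0$.
\end{coro}

\begin{proof}
The function $\mu$ is nonnegative and locally Lipschitz, so test functions have locally bounded gradient at the touching point. By (\ref{key}), on each compact subset $\cL\mu\leq C(\mu+|D\mu|)$ in the viscosity sense. Since $\cL$ is locally uniformly elliptic, the strong maximum principle for viscosity supersolutions \cite{BD} applies.
\end{proof}

\subsection{Interior regularity}

\begin{lemm}\label{regularity}
Let $w\in C^{1,1}(B_{2r})$ be concave and satisfy (\ref{tau}) almost everywhere. Suppose that $\delta\leq w\leq\delta^{-1}$ and $A[w]\geq\delta I$ almost everywhere, where $\delta>0$. Then $w\in C^\infty(B_{2r})$, and $\|w\|_{C^l(B_r)}\leq C(n,f,\delta,r,l)$ for every $l$.
\end{lemm}

\begin{proof}
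By (\ref{upper}), $A[w]$ lies almost everywhere in the compact set $\mathcal K=\{\delta I\leq A\leq\Lambda(\delta)I\}$. In particular $Dw$ and $D^2w$ are bounded. Define
\begin{align*}
\tilde F(A)=\min_{A_0\in\mathcal K}\sum_{i,j}F^{ij}(A_0)A_{ij}.
\end{align*}
This operator is concave and uniformly elliptic. It equals $F$ on $\mathcal K$, because $F$ is concave and homogeneous there. By (V3), $v=-w$ is a viscosity solution of
\begin{align*}
\tilde F\big(D^2v+b(x)I\big)=\frac1{2w(x)},\qquad b=\frac{|Dw|^2+2\tau}{2w}.
\end{align*}
The Lipschitz norms of $b$ and $1/w$ are controlled. The Evans--Krylov theorem and Caffarelli's perturbation theorem (Theorems 6.6 and 8.1 in \cite{CC}) give an interior $C^{2,\alpha}$ estimate. The higher estimates follow by applying Schauder theory to (\ref{tau}).
\end{proof}

\subsection{Comparison principle}

Only the case where one function is smooth will be needed.

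\begin{lemm}\label{comparison}
Let $U$ be a bounded open set, and let $v_1,v_2\in C^0(\overline U)$ be viscosity solutions of $F(S[v])=\frac12$ in $U$, one of which is in $C^2(U)$. If $v_1=0$ on $\partial U$ and $v_2>0$ on $\overline U$, then $v_1\leq v_2$.
\end{lemm}

\begin{proof}
Otherwise $v_1/v_2$ attains a maximum $t>1$ in $U$. Note that $S[tv]=t^2S[v]$. If $v_2\in C^2$, then $tv_2$ touches $v_1$ from above, so $t^2\leq1$. If $v_1\in C^2$, then $v_1/t$ touches $v_2$ from below, so $t^{-2}\geq1$. Both are impossible.
\end{proof}

\begin{coro}\label{unique}
Let $\Omega$ be a bounded domain with $\overline\Omega\subset\theta\Omega$ for all $\theta>1$. If $w\in C^2(\Omega)\cap C^0(\overline\Omega)$ solves (\ref{main}), then $w$ is the only viscosity solution of (\ref{main}) in $C^0(\overline\Omega)$.
\end{coro}

\begin{proof}
Let $v$ be a viscosity solution and $w_\theta=\theta w(\cdot/\theta)$. By Lemma \ref{comparison}, $v\leq w_\theta$ in $\Omega$ for $\theta>1$, and $w_\theta\leq v$ in $\theta\Omega$ for $\theta<1$. Let $\theta\to1$.
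\end{proof}

\section{Concave approximating solutions}

\begin{prop}\label{existence}
Let $\Omega$ be a bounded convex domain and $0<\tau\leq\frac14$. Then (\ref{tau}) has a regular solution $w$ in $\Omega$ with
\begin{align*}
\frac12\sqrt{1-2\tau}\,d\leq w\leq d.
\end{align*}
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $\mathcal P$ be the class of upper semicontinuous functions $v$ on $\Omega$ such that $0\leq v\leq d$ and
\begin{align}\label{sub}
F\Big(-v(x)X+\big(\tfrac12|p|^2+\tau\big)I\Big)\leq\frac12
\end{align}
whenever $v(x)>0$ and $(p,X)\in J^{2,+}v(x)$. Let $w=\sup_{v\in\mathcal P}v$. If $B_r(z)\subset\Omega$, then
\begin{align*}
\sqrt{1-2\tau}\,\frac{(r^2-|x-z|^2)_+}{2r}\in\mathcal P,
\end{align*}
because this function has $A=\frac12I$ in $B_r(z)$. Taking $r=d(z)$ gives the stated lower bound for $w$. As usual in Perron's method (Lemma 4.2 in \cite{CIL}), the upper semicontinuous envelope of $w$ belongs to $\mathcal P$. Hence $w\in\mathcal P$. We put $w=0$ on $\partial\Omega$.

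\medskip

\textbf{Step 2.} We show that $w$ is concave. Let $h$ be its concave envelope on $\overline\Omega$. Since $d$ is concave, $w\leq h\leq d$. It is enough to prove that $h\in\mathcal P$.

Let $x\in\Omega$ and $(p,X)\in J^{2,+}h(x)$, and assume first that $X\leq0$. Take $\varphi\in C^2$ touching $h$ from above at $x$, with $D\varphi(x)=p$ and $D^2\varphi(x)=X$. By Carath\'eodory's theorem and upper semicontinuity,
\begin{align*}
x=\sum_it_ix_i,\qquad h(x)=\sum_it_iw(x_i),
\end{align*}
for finitely many $x_i\in\overline\Omega$ and $t_i>0$ with $\sum_it_i=1$. Let $x_1,\cdots,x_m$ be those points which lie in $\Omega$. Since $h(x)>0$ and $w=0$ on $\partial\Omega$, we have $m\geq1$, and the numbers
\begin{align*}
\theta_i=\frac{t_iw(x_i)}{h(x)},\qquad1\leq i\leq m,
\end{align*}
are positive with sum $1$.

Move $x_1,\cdots,x_m$ and keep the boundary points fixed. By the definition of $h$, the hypothesis of (V1) holds for $v=w$. For small $\epsilon$ we have $X_\epsilon=X+\epsilon X^2\leq0$, and then (\ref{sums}) forces $Y_i\leq0$. Put $s=\frac12|p|^2+\tau$ and
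\begin{align*}
A_i=-w(x_i)Y_i+sI,\qquad A=-h(x)X_\epsilon+sI.
\end{align*}
Then $A_i>0$, and $F(A_i)\leq\frac12$ because $w\in\mathcal P$.

Given $\eta_1,\cdots,\eta_m\in\R^n$, let $\eta=\sum_i\theta_i\eta_i$. Use (\ref{sums}) with $\xi_i=w(x_i)\eta_i/h(x)$, multiply by $-h(x)$, and add $s|\eta|^2\leq s\sum_i\theta_i|\eta_i|^2$. The result is
\begin{align*}
\<A\eta,\eta\>\leq\sum_i\theta_i\<A_i\eta_i,\eta_i\>.
\end{align*}
Let $H=(\sum_i\theta_iA_i^{-1})^{-1}$. For any $\eta$, the choice $\eta_i=A_i^{-1}H\eta$ is allowed, and it shows that $A\leq H$. By (\ref{dual-convex}),
\begin{align*}
F(A)\leq F(H)\leq\sum_i\theta_iF(A_i)\leq\frac12.
\end{align*}
Letting $\epsilon\to0$, we obtain (\ref{sub}) for $h$ whenever $X\leq0$.

To remove this restriction, consider $h^\delta$ from (V2). It is concave, so what we have just proved gives
\begin{align*}
F\Big(-h(y+\delta Dh^\delta)D^2h^\delta+\big(\tfrac12|Dh^\delta|^2+\tau\big)I\Big)\leq\frac12
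\end{align*}
for almost every $y$ in a given compact subset of $\Omega$, when $\delta$ is small. By (V3) this holds in the viscosity sense. Letting $\delta\to0$ and using the stability of viscosity subsolutions, we conclude that $h\in\mathcal P$. Hence $w=h$.

\medskip

\textbf{Step 3.} Let $\varphi\in C^2$ touch $w$ from below at $x_0\in\Omega$. We claim that $F(A[\varphi](x_0))\geq\frac12$.

If $w(x_0)=d(x_0)$, then the distance to a supporting hyperplane of $\Omega$ touches $\varphi$ from above at $x_0$. So $|D\varphi(x_0)|=1$ and $D^2\varphi(x_0)\leq0$, and the claim follows.

If $w(x_0)<d(x_0)$ and the claim fails, then for small $r$ and $\epsilon$, the function $\varphi+\epsilon(r^2/2-|x-x_0|^2)$ is a positive classical subsolution in $B_r(x_0)$ which lies below $d$. It is smaller than $w$ near $\partial B_r(x_0)$ and larger at $x_0$. Its maximum with $w$ in $B_r(x_0)$, extended by $w$, belongs to $\mathcal P$. This contradicts the definition of $w$.

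\medskip

\textbf{Step 4.} If $(p,X)\in J^{2,+}w(z)$ and $X\leq0$, then (\ref{sub}) and (\ref{upper}) give $-X\leq\Lambda(\tau)I/w(z)$. By (V2), the Hessians of the sup-convolutions $w^\delta$ are locally bounded, uniformly in $\delta$. Hence $w\in C^{1,1}_{loc}(\Omega)$. By Steps 1 and 3, (\ref{tau}) holds at every point of twice differentiability. Since $A[w]\geq\tau I$, Lemma \ref{regularity} shows that $w$ is smooth.
\end{proof}

\section{Lower bound for the Hessian}

Throughout this section, $\Omega$ is a convex domain containing no line, and we consider the following situation.
\begin{itemize}
\item[$(*)$] For each $j$, $w^{(j)}$ is a regular solution of (\ref{tau}) with $\tau=\tau_j$ in a convex domain $\Omega_j$, and $\tau_j\to0$. Every compact subset of $\Omega$ lies in $\Omega_j$ for large $j$. The functions $w^{(j)}$ converge locally uniformly in $\Omega$ to a function $w$ with $d/2\leq w\leq d$.
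\end{itemize}
The value $\tau_j=0$ is allowed. We write $\mu^{(j)}$ for the smallest eigenvalue of $-D^2w^{(j)}$. The limit $w$ is concave. Let $Z$ be the set of points where it attains its maximum. This is a closed convex set, which may be empty if $\Omega$ is unbounded.

\subsection{Away from the maximum set}

\begin{lemm}\label{away}
Assume $(*)$. Then $w^{(j)}\to w$ in $C^1_{loc}(\Omega)$ and in $C^\infty_{loc}(\Omega\setminus Z)$. In $\Omega\setminus Z$, the function $w$ is a regular solution of (\ref{tau}) with $\tau=0$.
\end{lemm}

\begin{proof}
Let $K\subset\Omega$ be compact and convex, and let $\delta>0$. Since $A[w^{(j)}]\geq\frac12|Dw^{(j)}|^2I$, (\ref{upper}) gives $|D^2w^{(j)}|\leq C(K,\delta)$ at points of $K$ where $|Dw^{(j)}|\geq\delta$, for large $j$. Given $x,y\in K$, integrate $D^2w^{(j)}$ along the segment from $x$ to $y$, omitting the part between the first and last points at which $|Dw^{(j)}|\leq\delta$. We get
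\begin{align*}
|Dw^{(j)}(x)-Dw^{(j)}(y)|\leq2\delta+C(K,\delta)|x-y|.
\end{align*}
So the gradients are equicontinuous on $K$, and the convergence is in $C^1_{loc}$. By concavity, $Z=\{Dw=0\}$. The rest follows from Lemma \ref{regularity}.
\end{proof}

For the remainder of this section, suppose that $Z\neq\emptyset$. After a translation and a dilation, we may assume
\begin{align*}
0\in Z,\qquad\max_\Omega w=1.
\end{align*}
Then $d\geq1$ on $Z$. Since $\Omega$ is convex and contains no line, there are a unit vector $e$ and constants $0<c_0\leq1$, $C_0>0$ such that
\begin{align}\label{pointed}
x\cdot e\geq c_0|x|-C_0\qquad\text{on }\overline\Omega.
\end{align}

\begin{lemm}\label{positive}
Assume $(*)$ and $Z\neq\emptyset$. Then $D^2w<0$ in $\Omega\setminus Z$, and $\mu^{(j)}>0$ in $\Omega_j$ for large $j$.
\end{lemm}

\begin{proof}
The set $\{\dist(\cdot,Z)\leq\frac12\}$ is a closed convex subset of $\Omega$ with nonempty interior, and it contains no line. So its boundary is connected. Every $x\in\Omega\setminus Z$ is joined to this boundary within $\Omega\setminus Z$, along the ray through $x$ from its nearest point in $Z$. Hence $\Omega\setminus Z$ is connected.

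Fix $0<t<1/C_0$, and let $p=t(e+q)$ with $|q|<c_0/2$. By (\ref{pointed}), the function $w-p\cdot x$ is at most $tC_0<1$ on $\partial\Omega$, and tends to $-\infty$ as $|x|\to\infty$ in $\Omega$. It equals $1$ at the origin. So it has a maximum in $\Omega$, where $Dw=p\neq0$. Thus $Dw(\Omega\setminus Z)$ contains a ball, and by Sard's theorem $\det D^2w\neq0$ at some point of $\Omega\setminus Z$.

At that point $\mu>0$, and $\mu^{(j)}>0$ for large $j$ by Lemma \ref{away}. Both assertions now follow from Corollary \ref{strong}.
\end{proof}

\subsection{Across the maximum set: bounded domains}

\begin{lemm}\label{bounded}
Assume $(*)$ and let $\Omega$ be bounded. Then there is $c>0$ such that $\mu^{(j)}\geq c$ in a fixed neighborhood of $Z$, for all large $j$.
\end{lemm}

\begin{proof}
Let $L$ be the diameter of $\Omega$, and let $V=\{\dist(\cdot,Z)<\rho\}$. By Lemma \ref{away}, we can fix $0<\rho<\frac12$ so that for large $j$,
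\begin{align}\label{small}
|w^{(j)}-1|\leq\frac1{100},\qquad L|Dw^{(j)}|\leq\frac1{100}\qquad\text{on }\overline V.
\end{align}
By Lemmas \ref{away} and \ref{positive}, there is $c_1>0$ such that $\mu^{(j)}\geq c_1$ on $\partial V$ for large $j$. Fix such a $j$ and drop it from the notation.

Let $\psi$ be as in Lemma \ref{Legendre}, and set
\begin{align*}
\zeta=\psi+\frac\epsilon2(|x|^2-L^2),\qquad\epsilon=\frac1{100L^2}.
\end{align*}
On $\overline V$ we have $\zeta\leq\psi$, and $w,\psi,\zeta\in[\frac12,2]$. Consider the maximum of $\zeta/\mu$ on $\overline V$.

Suppose it is attained at $x_0\in V$. Then a positive multiple of $\zeta$ touches $\mu$ from below at $x_0$. Rotate coordinates so that $M(x_0)=\diag(\mu_1,\cdots,\mu_n)$. Lemma \ref{Jacobi}, together with $w\mu\leq\lambda_1$, $f_1\leq\cF$ and $\vartheta\leq2$, gives
\begin{align*}
\cL\zeta\leq\zeta\sum_if_i\mu_i+4\cF|w_1\zeta_1|+2\cF\frac w\zeta\zeta_1^2.
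\end{align*}
On the other hand, by Lemma \ref{Legendre},
\begin{align*}
\cL\zeta=\psi\sum_if_i\mu_i+\epsilon\cF\psi,\qquad\zeta_1=(\mu+\epsilon)x_1.
\end{align*}
Since $\zeta\leq\psi$, the terms with $\sum_if_i\mu_i$ can be discarded, and $\cF$ cancels. We are left with
\begin{align*}
\epsilon\psi\leq4|w_1\zeta_1|+8\zeta_1^2.
\end{align*}
If $\mu(x_0)\leq\epsilon$, then $|\zeta_1|\leq2\epsilon L$, and (\ref{small}) yields
\begin{align*}
\frac12\leq\psi\leq8L|Dw|+32\epsilon L^2\leq\frac{40}{100},
\end{align*}
which is false. Hence $\mu(x_0)>\epsilon$.

Wherever the maximum is attained, we therefore have $\zeta/\mu\leq2/\min\{\epsilon,c_1\}$ on $\overline V$. Thus $\mu\geq\frac14\min\{\epsilon,c_1\}$ in $V$.
\end{proof}

\subsection{Across the maximum set: unbounded domains}

Now $Z$ is not known to be compact, so we need a cutoff function. This is where $\vartheta<1$ is used.

\begin{lemm}\label{unbounded}
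Assume $(*)$, $Z\neq\emptyset$ and $f=H_k^{1/k}$. Then the conclusion of Lemma \ref{bounded} holds.
\end{lemm}

\begin{proof}
By (\ref{pointed}), the function $x\cdot e$ attains its minimum $a$ over $Z$ at some point $z_0$, and $K=Z\cap\{x\cdot e\leq a+1\}$ is compact. Choose $\epsilon>0$ such that $\epsilon|x|^2\leq\frac12$ whenever $\dist(x,K)\leq1$. Set
\begin{align*}
\zeta=a+\frac12-x\cdot e+\frac\epsilon2|x|^2,\qquad\beta=k+\frac9\epsilon,\qquad V=\{\dist(\cdot,K)<\rho\}.
\end{align*}
By Lemma \ref{away}, we can fix $0<\rho<\frac12$ so that for large $j$,
\begin{align}\label{small-2}
w^{(j)}\geq\frac12,\qquad20|Dw^{(j)}||D\zeta|\leq\epsilon\qquad\text{on }\overline V.
\end{align}
We have $\zeta(z_0)\geq\frac12$, and $\zeta\leq2$ on $\overline V$. Points of $Z\cap\partial V$ satisfy $x\cdot e>a+1$, so $\zeta<0$ there. Hence $\partial V\cap\{\zeta\geq0\}$ is a compact subset of $\Omega\setminus Z$. By Lemmas \ref{away} and \ref{positive}, $\mu^{(j)}\geq c_1>0$ on this set for large $j$. We again fix $j$ and drop it.

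Suppose that $\zeta_+^\beta/\mu$ attains its maximum over $\overline V$ at $x_0\in V$. Then $\zeta(x_0)>0$, and a positive multiple of $\zeta^\beta$ touches $\mu$ from below at $x_0$. In coordinates for which $M(x_0)=\diag(\mu_1,\cdots,\mu_n)$, Lemma \ref{Jacobi} and (\ref{basic}) give
\begin{align*}
\beta\frac{\cL\zeta}\zeta+\beta(\beta-1)w\sum_i\frac{f_i\zeta_i^2}{\zeta^2}
\leq\sum_if_i\mu_i-4\beta\frac{f_1w_1\zeta_1}\zeta+\Big(1-\frac1k\Big)\beta^2w\frac{f_1\zeta_1^2}{\zeta^2}.
\end{align*}
Since $\beta\geq k$, the second term on the left dominates the last term on the right. Also $\cL\zeta=\cF(\epsilon w-Dw\cdot D\zeta)$. Therefore
\begin{align*}
\beta\cF\big(\epsilon w-5|Dw||D\zeta|\big)\leq\zeta\sum_if_i\mu_i.
\end{align*}
By (\ref{small-2}) and $\cF\geq1$, the left side is at least $\beta\epsilon/4>2$. By (\ref{basic}), the right side is at most $2$. This is a contradiction.

So the maximum is attained on $\partial V\cap\{\zeta\geq0\}$, and
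\begin{align*}
\mu^{(j)}\geq c_1\Big(\frac{\zeta_+}2\Big)^\beta\qquad\text{in }V.
\end{align*}
In particular $\mu^{(j)}\geq c>0$ in a fixed neighborhood of $z_0$. Then $w$ is strictly concave near $z_0$. Since $Z$ is convex, $Z=\{z_0\}$, and the lemma follows.
\end{proof}

We collect what has been proved.

\begin{prop}\label{convergence}
Assume $(*)$, and suppose that $\Omega$ is bounded or $f=H_k^{1/k}$. Then $w^{(j)}\to w$ in $C^\infty_{loc}(\Omega)$, and $w$ is a regular solution of (\ref{tau}) with $\tau=0$ in $\Omega$. If $\Omega$ is bounded, then $D^2w<0$ in $\Omega$.
\end{prop}

\begin{proof}
If $Z=\emptyset$, which is possible only for unbounded $\Omega$, this is Lemma \ref{away}. Otherwise Lemma \ref{bounded} or Lemma \ref{unbounded} gives $-D^2w^{(j)}\geq cI$ near $Z$, and so $A[w^{(j)}]\geq\frac c2I$ there. By Lemma \ref{regularity} the convergence is smooth near $Z$, and $D^2w\leq-cI$ near $Z$. In $\Omega\setminus Z$ we use Lemmas \ref{away} and \ref{positive}.
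\end{proof}

\section{Proof of Theorems \ref{theorem-1} and \ref{theorem-2}}

\begin{proof}[Proof of Theorem \ref{theorem-1}]
Take $\tau_j\downarrow0$, and let $w^{(j)}$ be the solutions from Proposition \ref{existence}. They are $1$-Lipschitz by (\ref{basic}), so a subsequence converges uniformly to a function $w$ with $d/2\leq w\leq d$. Thus $(*)$ holds with $\Omega_j=\Omega$. By Proposition \ref{convergence}, $w$ is a smooth solution of (\ref{main}) with $D^2w<0$. Uniqueness follows from Corollary \ref{unique}, after placing the origin in $\Omega$.

It remains to bound $S[w]$. By (\ref{upper}), a lower bound suffices. Suppose there is none with the stated dependence. After rescaling, there are convex domains with $B_1\subset\Omega_j\subset B_L$ for a fixed $L$, solutions $w^{(j)}$ of (\ref{main}) in $\Omega_j$, and points $x_j\in\Omega_j$, such that the smallest eigenvalue of $S[w^{(j)}](x_j)$ tends to $0$. Then $Dw^{(j)}(x_j)\to0$. By concavity,
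\begin{align*}
\dist(x_j,\partial\Omega_j)\geq w^{(j)}(x_j)\geq w^{(j)}(0)-L|Dw^{(j)}(x_j)|\geq\frac14
\end{align*}
for large $j$. Pass to a subsequence along which $\Omega_j$ converges in the Hausdorff distance to a convex domain $\Omega$, $x_j\to x\in\Omega$, and $w^{(j)}\to w$ locally uniformly. Then $(*)$ holds with $\tau_j=0$. Proposition \ref{convergence} gives $S[w^{(j)}](x_j)\to S[w](x)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-2}]
We may assume $0\in\Omega$. The solution on a bounded convex domain is monotone in the domain, by Lemma \ref{comparison} and a dilation as in Corollary \ref{unique}. So the solutions $w^{(j)}$ on $\Omega\cap B_j$ increase to $w_\Omega$. They are $1$-Lipschitz, and $d/2\leq w_\Omega\leq d$ by (\ref{conclusion}). Hence $(*)$ holds with $\tau_j=0$. By Proposition \ref{convergence}, $w_\Omega$ is a smooth concave solution with $S[w_\Omega]>0$.

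The metric $g=w_\Omega^{-2}|dx|^2$ is complete because $w_\Omega\leq d$. It is conformally flat, so the sectional curvature of the plane spanned by $g$-orthonormal vectors $v_1,v_2$ is $P_g(v_1,v_1)+P_g(v_2,v_2)$, which is negative.
\end{proof}

\section{Proof of Theorem \ref{theorem-3}}

Write $x=(x',x_n)$, and let $D'$ denote differentiation in $x'$. In parts (1) and (2), the domain is symmetric in $x_n$ and satisfies the hypothesis of Corollary \ref{unique}. A solution $w\in C^2(\Omega)\cap C^0(\overline\Omega)$ would therefore be even in $x_n$. On $\{x_n=0\}$ we would then have
\begin{align}\label{block}
S[w]=\begin{pmatrix}S'&0\\0&S_{nn}\end{pmatrix},\qquad S'=-wD'^2w+\frac12|D'w|^2I.
\end{align}

\begin{proof}[Proof of (1)]
Let $N=\sup_{R\geq1}f(R,1,\cdots,1)<\infty$, choose $L^2>24N$, and set
\begin{align*}
\Omega=\Big\{\frac{|x'|^2}{L^2}+x_n^2<1\Big\}.
\end{align*}
Suppose $w$ is a solution. The functions $1+\epsilon-x_n$ solve the equation, so Lemma \ref{comparison} gives $w(x',0)\leq1$. The function $w(x',0)+2|x'|^2/L^2$ is at most $1$ at $x'=0$, and equals $2$ on $|x'|=L$. So it has an interior minimum, at which
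\begin{align*}
|D'w|\leq\frac4L,\qquad-D'^2w\leq\frac4{L^2}I,\qquad S'\leq\frac{12}{L^2}I.
\end{align*}
By (\ref{block}) and monotonicity, $\frac12=F(S[w])\leq12N/L^2$ at that point. This contradicts the choice of $L$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $\rho$ be a smooth positive function on the unit sphere, even in $\omega_n$, with $\rho=5$ for $|\omega_n|\leq\frac13$ and $\rho=\frac15$ for $|\omega_n|\geq\frac35$. Let $\Omega=\{r\omega:0\leq r<\rho(\omega)\}$. Then $\overline\Omega$ is disjoint from $\overline B_1(\frac54e_n)$, and $\Omega$ contains $\overline B_1(z)$ whenever $z=(z',0)$ and $|z'|=3$.

Suppose $w$ solves (\ref{sigma-k}) with $k\geq2$. The functions $\frac12(|x-\frac54e_n|^2-1)$ and $\frac12(1-|x-z|^2)$ solve the equation where they are positive. By Lemma \ref{comparison},
\begin{align*}
w(0)\leq\frac9{32}<\frac12\leq w(z',0)\qquad\text{for }|z'|=3.
\end{align*}
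So $w(x',0)$ has a local minimum in $|x'|<3$. There $S'\leq0$, and by (\ref{block}), $S[w]$ has at most one positive eigenvalue. This is impossible for a matrix in $\Gamma_k$, $k\geq2$.
\end{proof}

\begin{proof}[Proof of (3)]
The function $w_\Omega$ is a locally uniform limit of smooth concave solutions, so it is a concave viscosity solution, and $d/2\leq w_\Omega\leq d$. A positive concave function is constant on every line in its domain. Hence $w_\Omega$ depends only on the variables in $\Omega_0$, and it attains its maximum. If $w_\Omega$ were $C^2$, then at a maximum point $S[w_\Omega]=-w_\Omega D^2w_\Omega$ would have rank at most $m<k$. Then $\sigma_k(S[w_\Omega])=0$ there, contrary to (\ref{sigma-k}).
\end{proof}

\end{document}
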